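\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\qend}{\hspace*{\fill}q.e.d.\par\medskip}
\begin{document}
\begin{center}
{\bf \large Ricci curvature, isoperimetric surfaces and sphere theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short isoperimetric proof of the diameter sphere theorem of Shen
and Zhu: a complete three-manifold with $\Ric\geq 2$ and diameter greater
than $3\pi/4$ is diffeomorphic to $S^3$. Their eigenvalue theorem follows
with a better constant. An explicit metric on $\mathbb{RP}^3$ shows that
the diameter threshold $0.53\pi$ stated in their paper is incorrect, as is
the conjectured threshold $\pi/2$.
\end{abstract}

\vspace{1cm}
\noindent{\bf \S 1. Introduction}
\medskip

Let $M^n$ be a complete connected Riemannian manifold with $\Ric\geq n-1$.
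By Myers' theorem, $M$ is compact, $\pi_1(M)$ is finite and
$\diam\leq\pi$. Only the round sphere has diameter $\pi$ (Cheng \cite{Ch}).
One may ask whether a diameter close to $\pi$ still determines the
topology. It does if the sectional curvature is bounded below
(Grove-Shiohama \cite{GS}, Perelman \cite{Pe}), or under a regularity
condition on local covers (Ren-Rong \cite{RR}). Without further hypotheses
it does not for $n\geq4$, by examples of Anderson \cite{An} and Otsu
\cite{Ot}.

In dimension three, Shen and Zhu \cite{SZ} showed that no further
hypothesis is needed. Their proof combines a volume estimate for short
loops, the Plateau problem, a radius bound of Schoen-Yau type for stable
minimal disks, and a study of the fundamental groups of metric balls
through the sphere theorem of three-manifold topology. We prove their
theorem by one application of the maximum principle to the isoperimetric
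profile.

\medskip
\noindent{\bf Theorem 1} {\em Let $\epsilon=\pi/4$. A complete connected
three-manifold with
\[\Ric\geq2,\qquad \diam>\pi-\epsilon\]
is diffeomorphic to $S^3$.}
\medskip

The theorem in \cite{SZ} asserts the existence of such an $\epsilon>0$ and
adds the value $\epsilon\approx0.47\pi$. We do not obtain this value,
because the statement is false with it (Theorem 3 below). The argument of
\cite{SZ} does not yield it either. Its last step needs
$\pi-\epsilon-2\tau>4\sqrt2\pi/9$, where $\tau$ bounds the length of the
short loops. This forces $\epsilon<0.38\pi$ even for $\tau=0$, and with the
$\tau$ supplied by Lemma 1 of that paper it gives $\epsilon\approx0.02\pi$.

Shen and Zhu also deduce a pinching theorem for the first eigenvalue, with
the stated constant $\delta\approx1.91$. Our method proves it directly.

\medskip
\noindent{\bf Theorem 2} {\em Let $\delta=7/3$. A complete connected
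three-manifold with
\[\Ric\geq2,\qquad \lambda_1<3+\delta\]
is diffeomorphic to $S^3$.}
\medskip

The last result is independent of the first two. It also disproves the
conjecture in \cite{SZ} that one may take $\epsilon=\pi/2$.

\medskip
\noindent{\bf Theorem 3} {\em There is a smooth metric on $\mathbb{RP}^3$
with $\Ric\geq2$ and $\diam>0.54\pi$.}
\medskip

Thus the best $\epsilon$ lies between $0.25\pi$ and $0.46\pi$. We do not
know its value.

\bigskip
\noindent{\bf \S 2. The proof}
\medskip

The boundary of an isoperimetric region is either a sphere or a surface of
positive genus. In the first case one side lifts to the universal cover,
which improves the L\'evy-Gromov inequality. In the second case the
Gauss-Bonnet theorem makes the profile strongly concave. We compare the
profile with a function that takes both alternatives into account.

The ingredients are known. Differential inequalities for the profile go
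back to Bavard-Pansu \cite{BP}, and Bray \cite{Br} combined them with the
Gauss-Bonnet theorem in dimension three. The passage from the profile to
the diameter is due to Gallot \cite{Ga}; see \cite{Ru} for a recent use.
The computation in Lemma 2 also underlies the bound $\pi/2$ for the width
of torical bands, due to J.~Zhu \cite{Zh} and extended in \cite{HKKZ}. Our
comparison function imitates the profile of the round $\mathbb{RP}^3$,
whose isoperimetric surfaces are spheres and tori \cite{RiR}. We have not
found these ideas applied to the present problem.

On a closed three-manifold, we divide all volumes and areas by the total
volume. For $v\in[0,1]$, let $I(v)$ be the least boundary area of a region
of volume $v$. The profile $I_0$ of the unit sphere $S^3$ is given by
\[I_0\Big(\frac{2r-\sin2r}{2\pi}\Big)=\frac2\pi\sin^2r,\qquad 0\leq r\leq\pi.\]
Since $I_0'=2\cot r$, it is concave, and increasing on $[0,\frac12]$. We
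quote three classical results about closed connected three-manifolds.

\begin{itemize}
\item[(A)] $I$ is continuous and vanishes at $0$ and $1$. For $0<v<1$ it is
attained by a region with smooth embedded boundary $\Sigma$, and
$\int_\Sigma|\nabla\phi|^2\geq\int_\Sigma(|h|^2+\Ric(\nu,\nu))\phi^2$
whenever $\int_\Sigma\phi=0$. Here $\nu$ is the unit normal and $h$ is the
second fundamental form (see \cite{Mo}, \cite{Ri}).
\item[(B)] (L\'evy-Gromov \cite{Gr}) If $\Ric\geq2$, then $I\geq I_0$.
\item[(C)] (Hamilton \cite{Ha}) If $\Ric>0$ and $\pi_1$ is trivial, the
manifold is diffeomorphic to $S^3$.
\end{itemize}

For the rest of this section, $M^3$ has $\Ric\geq2$ and is {\em not simply
connected}. By (C), it is enough to show that $\diam\leq3\pi/4$ and
$\lambda_1\geq16/3$. Note that $M$ is orientable, since $b_1=0$ and
$\chi(M)=0$ give $b_3>0$. The surface $\Sigma$ in (A) is therefore
orientable. It is also connected, since otherwise a locally constant $\phi$
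would violate the inequality in (A). So either $\Sigma$ is a sphere or
$\chi(\Sigma)\leq0$.

\medskip
\noindent{\bf Lemma 1} {\em If a region $\Omega\subset M$ of volume $v$ is
bounded by a two-sphere of area $A$, then
\[A\geq\min\Big\{2I_0\Big(\frac v2\Big),\;2I_0\Big(\frac{1-v}2\Big)\Big\}.\]}

\underline{\em Proof} By Van Kampen's theorem, the finite group $\pi_1(M)$
is the free product of the fundamental groups of the two sides. Hence one
side is simply connected, and by symmetry we may assume it is $\Omega$. The
universal cover of $M$ has $N\geq2$ sheets, and $\Omega$ lifts to a region
in it of normalized volume $v/N$ and normalized boundary area $A/N$. By (B)
on the cover and the concavity of $I_0$, we get
$A\geq NI_0(v/N)\geq2I_0(v/2)$. \qend

\noindent{\bf Lemma 2} {\em Let $\Omega\subset M$ be a smooth region of
volume $v_0\in(0,1)$ with $\chi(\partial\Omega)\leq0$. For $v$ near $v_0$,
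let $A(v)$ be the boundary area of the parallel region of volume $v$. Then
$(A^2)''(v_0)\leq-8$.}
\medskip

\underline{\em Proof} Move $\Sigma=\partial\Omega$ outward with unit normal
speed, and let $a(t)$ be its area at time $t$. Let $H$ and $K$ be the mean
and Gauss curvatures of $\Sigma$, and let $e_1,e_2$ be an orthonormal
tangent frame. The second variation formula and the Gauss equation give
\begin{align*}
a''(0)&=\frac1{\vol(M)}\int_\Sigma\big(H^2-|h|^2-\Ric(\nu,\nu)\big)\\
&=\frac1{\vol(M)}\int_\Sigma\big(2K-\Ric(e_1,e_1)-\Ric(e_2,e_2)\big)\leq-4a(0),
\end{align*}
where the last step uses the Gauss-Bonnet theorem. Since $dv/dt=a$, we have
$(A^2)'=2a'$ and $(A^2)''=2a''/a$. \qend

\noindent{\bf Lemma 3} {\em There is a continuous function $J$ on $[0,1]$,
positive on $(0,1)$, such that
\begin{itemize}
\item[(i)] $J^2+4v^2$ is convex,
\item[(ii)] $J(1-v)=J(v)\leq2I_0(v/2)$,
\item[(iii)] $\int_0^1dv/J(v)=3\pi/4$.
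\end{itemize}}

\underline{\em Proof} Define $w$ on $[0,\frac{3\pi}4]$ by
$w(\frac{3\pi}4-s)=w(s)$ and
\[w(s)=\frac4\pi\sin^2s\quad\text{on }[0,\tfrac\pi4],\qquad
w(s)=\frac{2\sqrt2}\pi\cos\Big(2s-\frac{3\pi}4\Big)\quad\text{on }[\tfrac\pi4,\tfrac\pi2].\]
Then $w$ is $C^1$ and has integral $1$. Put $v(s)=\int_0^sw$ and
$J(v(s))=w(s)$. This gives (iii) and the symmetry of $J$. As in Lemma 2,
$(J^2)'=2w'$ and $(J^2)''=2w''/w$. The function $w''+4w$ equals $0$ on the
middle third of the interval and $8/\pi$ on the outer thirds, so (i) holds.

The same construction applied to $\frac4\pi\sin^2s$ on $[0,\frac\pi2]$
produces $J_0(v)=2I_0(v/2)$. Hence $(J_0^2)''\geq-8$, and $J=J_0$ on
$[0,v_1]$, where $v_1=v(\frac\pi4)$. On $[v_1,1-v_1]$ we have $(J^2)''=-8$,
so $J_0^2-J^2$ is convex there. It vanishes at $v_1$ together with its
derivative, and is therefore nonnegative. Finally, for $v\geq1-v_1$ we have
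$J(v)=J_0(1-v)\leq J_0(v)$. \qend

\underline{\em Proof of Theorem 1} We first show that
\begin{equation}\label{main}
I\geq J.
\end{equation}
If not, then for some $\theta\in(0,1)$ the function $I^2-\theta J^2$ has a
negative minimum, attained at some $v_0\in(0,1)$. Take an isoperimetric
region of volume $v_0$. Since $I(v_0)<J(v_0)$, Lemma 1 and (ii) show that
its boundary is not a sphere. So Lemma 2 applies. The function $A$ of that
lemma satisfies $A\geq I$, with equality at $v_0$. Hence
\[A^2-\theta J^2=(A^2+4\theta v^2)-\theta\,(J^2+4v^2)\]
has a local minimum at $v_0$. But by Lemma 2 and (i), the right side is
strictly concave near $v_0$. This contradiction proves (\ref{main}).

Now let $p$ be a point realizing the diameter, and let $V(r)$ be the volume
of $B_p(r)$. By the coarea formula and (\ref{main}), $V'\geq J(V)$ for
almost every $r\in(0,\diam)$. Therefore
\[\diam\leq\int_0^{\diam}\frac{V'(r)}{J(V(r))}\,dr\leq\int_0^1\frac{dv}{J(v)}=\frac{3\pi}4.\]
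\qend

\underline{\em Proof of Theorem 2} Choose a first eigenfunction $u$ such
that $\{u>0\}$ has volume at most $\frac12$. Let $f$ be the nonincreasing
function on $([0,\frac{3\pi}4],w\,ds)$ equimeasurable with $\max(u,0)$. It
vanishes for $s\geq\frac{3\pi}8$. By (\ref{main}) and the usual
symmetrization argument \cite{BM}, $f$ is Lipschitz and
$\lambda_1\geq\int f'^2w\big/\int f^2w$.

On $(0,\frac{3\pi}8)$ the function $\phi=\cos\frac{4s}3$ is positive, and
\[-\frac{(w\phi')'}{w\phi}=\frac{16}9+\frac43\,\frac{w'}w\tan\frac{4s}3 .\]
For $s\leq\frac\pi4$, convexity of the tangent gives
$\frac{w'}w\tan\frac{4s}3=2\cot s\tan\frac{4s}3\geq\frac83$. For
$s=\frac{3\pi}8-x\geq\frac\pi4$, the same quantity is
$2\tan2x\cot\frac{4x}3\geq3$. Integrating by parts over
$(0,\frac{3\pi}8)$, we obtain
\[\int f'^2w=\int\Big(f'-\frac{\phi'}\phi f\Big)^2w-\int\frac{(w\phi')'}\phi f^2
\geq\frac{16}3\int f^2w .\]
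\qend

\bigskip
\noindent{\bf \S 3. The example}
\medskip

\underline{\em Proof of Theorem 3} For small $\eta>0$ and $0\leq a\leq1$,
put
\[F(a)=1-a^2+\frac4{25}\log\frac{1+\eta}{a^2+\eta},\qquad
k=-\frac{F'(1)}2<\frac{29}{25}.\]
Consider the doubly warped product
\[g=\frac{da^2}F+a^2d\theta^2+F\,d\psi^2,\]
where $\theta$ has period $2\pi/\sqrt{F(0)}$ and $\psi$ has period
$2\pi/k$. The function $F$ is smooth in $a^2$ and decreases to a simple
zero at $a=1$. With these periods, $g$ closes up smoothly at both ends and
is a metric on $S^3$. Rotating both angles by half a period is the
antipodal map, so $g$ descends to $\mathbb{RP}^3$.

The coordinate directions diagonalize the curvature operator. The sectional
curvatures are $-F'/2a$ for the two coordinate planes containing
$\partial_\theta$, and $-F''/2$ for the third. The eigenvalues of the Ricci
tensor are therefore
\[-\frac{F'}a=2+\frac8{25(a^2+\eta)},\qquad
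-\frac{(aF')'}{2a}=2+\frac{8\eta}{25(a^2+\eta)^2}\quad\text{(twice)}.\]
Thus $\Ric\geq2$. To estimate the diameter, let $r(a)=\int_0^aF^{-1/2}$ and
$R=1.36$.

\medskip
\underline{\em Claim}: If $\eta$ is small, then $\sqrt F+r>R$ on $[0,1]$.
\medskip

Let $F_0=1-a^2-\frac8{25}\log a$ and $r_0$ be the functions corresponding
to $\eta=0$. Since
\[(\sqrt{F_0}+r_0)'=-\frac{(a-\frac15)(a-\frac45)}{a\sqrt{F_0}},\]
the minimum of $\sqrt{F_0}+r_0$ on $(0,1]$ occurs at $a=\frac15$ or $a=1$.
We estimate both values by Jensen's inequality for $x^{-1/2}$. First,
$F_0(\frac15)>1.475$, and the mean of $F_0$ on $(0,\frac15)$ is
$\frac{74}{75}+\frac8{25}(1+\log5)<1.822$. Hence
\[(\sqrt{F_0}+r_0)(\tfrac15)>\sqrt{1.475}+\frac1{5\sqrt{1.822}}>1.362 .\]
Second, integration by parts shows that $-\log\cos t/\sin^2t$ has mean $1$
on $(0,\frac\pi2)$. Substituting $a=\cos t$, we get
\[r_0(1)=\int_0^{\pi/2}\Big(1-\frac8{25}\,\frac{\log\cos t}{\sin^2t}\Big)^{-1/2}dt
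\geq\frac\pi2\Big(\frac{33}{25}\Big)^{-1/2}>1.367 .\]
So $\sqrt{F_0}+r_0>1.362$ on $(0,1]$. Now $F\leq F_0$, hence $r\geq r_0$,
and $F\to F_0$ uniformly on $[\frac1{20},1]$ as $\eta\to0$. This proves the
claim on that interval. On $[0,\frac1{20}]$ we have $F\geq F(\frac1{20})$,
which tends to $F_0(\frac1{20})>1.95>R^2$. The claim follows.

Put $\rho=\max(R-r,0)$. Then $|\nabla\rho|\leq1$ almost everywhere. By the
claim, $\rho\leq\sqrt F$ and $\rho$ vanishes near $a=1$. Let
$\alpha=\pi/(2k)$, and let $\sigma$ be the $2\alpha$-periodic function
equal to $\sin(|\psi|-\alpha/2)$ on $[-\alpha,\alpha]$. The antipodal map
shifts $\psi$ by $2\alpha$, so $f=\rho(a)\sigma(\psi)$ is a Lipschitz
function on $\mathbb{RP}^3$. Almost everywhere,
\[|\nabla f|^2=|\nabla\rho|^2\sigma^2+\frac{\rho^2}F\,\sigma'^2\leq\sigma^2+\sigma'^2=1 .\]
On the circle $a=0$, the function $f$ takes both values
$\pm R\sin(\alpha/2)$. Consequently
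\[\diam\geq2R\sin\frac\pi{4k}>2.72\,\sin\frac{25\pi}{116}>1.70>0.54\pi .\]
\qend

\begin{thebibliography}{HKKZ}

\bibitem[An]{An} M. Anderson, {\em Metrics of positive Ricci curvature with
large diameter}, Manuscripta Math. 68 (1990), 405--415.

\bibitem[BP]{BP} C. Bavard and P. Pansu, {\em Sur le volume minimal de
$\mathbb R^2$}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 479--490.

\bibitem[BM]{BM} P. B\'erard and D. Meyer, {\em In\'egalit\'es
isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. 15
(1982), 513--541.

\bibitem[Br]{Br} H. Bray, {\em The Penrose inequality in general relativity
and volume comparison theorems involving scalar curvature}, thesis,
Stanford University, 1997.

\bibitem[Ch]{Ch} S.-Y. Cheng, {\em Eigenvalue comparison theorems and its
geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem[Ga]{Ga} S. Gallot, {\em In\'egalit\'es isop\'erim\'etriques et
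analytiques sur les vari\'et\'es riemanniennes}, Ast\'erisque 163--164
(1988), 31--91.

\bibitem[Gr]{Gr} M. Gromov, {\em Metric structures for Riemannian and
non-Riemannian spaces}, Birkh\"auser, 1999, Appendix C.

\bibitem[GS]{GS} K. Grove and K. Shiohama, {\em A generalized sphere
theorem}, Ann. of Math. 106 (1977), 201--211.

\bibitem[Ha]{Ha} R. Hamilton, {\em Three-manifolds with positive Ricci
curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[HKKZ]{HKKZ} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang,
{\em Rigid comparison geometry for Riemannian bands and open incomplete
manifolds}, arXiv:2209.12857.

\bibitem[Mo]{Mo} F. Morgan, {\em Regularity of isoperimetric hypersurfaces
in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

\bibitem[Ot]{Ot} Y. Otsu, {\em On manifolds of positive Ricci curvature
with large diameter}, Math. Z. 206 (1991), 255--264.

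\bibitem[Pe]{Pe} G. Perelman, {\em A diameter sphere theorem for manifolds
of positive Ricci curvature}, Math. Z. 218 (1995), 595--596.

\bibitem[RR]{RR} T. Ren and X. Rong, {\em Quantitative maximal diameter
rigidity of positive Ricci curvature}, arXiv:2308.01592.

\bibitem[Ri]{Ri} M. Ritor\'e, {\em Isoperimetric inequalities in Riemannian
manifolds}, Birkh\"auser, 2023.

\bibitem[RiR]{RiR} M. Ritor\'e and A. Ros, {\em Stable constant mean
curvature tori and the isoperimetric problem in three space forms},
Comment. Math. Helv. 67 (1992), 293--305.

\bibitem[Ru]{Ru} C. Ruviaro, {\em Cheng's theorem in the spectral setting},
arXiv:2610.20485.

\bibitem[SZ]{SZ} Y. Shen and S. Zhu, {\em Ricci curvature, minimal surfaces
and sphere theorems}, arXiv:dg-ga/9709002.

\bibitem[Zh]{Zh} J. Zhu, {\em Width estimate and doubly warped product},
Trans. Amer. Math. Soc. 374 (2021), 1497--1511.

\end{thebibliography}
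\end{document}
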